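# Constrained Ramsey numbers for rainbow $P_5$: near-exact bounds for all graphs, and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Besse, Magnant, Wang and Watts conjectured that $f(H,P_5)=R_3(H)$ for every graph $H$, and Li and Liu proved that $f(H,P_5)\le R_{\chi(H)+1}(H)$. We determine $f(H,P_5)$ in terms of $R_3(H)$, for every $H$, up to an additive error of $2|H|$. The conjectured equality holds whenever $R_3(H)\ge(\chi(H)+7)|H|$, and for all graphs with two components. However, it fails for some graph of each chromatic number at least 3.

## 1. Introduction

Let $R_k(H)$ be the $k$-colour Ramsey number of $H$. Let $f(H)=f(H,P_5)$ be the least $N$ such that every edge-colouring of $K_N$, with any number of colours, contains a monochromatic $H$ or a rainbow path on five vertices. Clearly $f(H)\ge R_3(H)$.

### Previous results

Gyárfás, Lehel and Schelp [3] proved $f(H)=R_3(H)$ for paths, cycles and connected non-bipartite graphs. Li, Besse, Magnant, Wang and Watts [5] proved it for all connected graphs and all bipartite graphs, and conjectured it for every $H$.

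To my knowledge, the best general upper bound is that of Li and Liu [6, Theorem 1.4]:
$$f(H)\le R_{\chi(H)+1}(H).$$
They also verified the conjecture for several disconnected families, including $G_1\cup G_2$ with $G_1\subseteq G_2$ both connected. They asked whether it holds for all 3-chromatic graphs with two components [6, Problem 6.1].

### New results

Adding isolated vertices replaces each of $f$ and $R_3$ by its maximum with the new order of the graph, and the bipartite case is known. So **throughout, $H$ has no isolated vertices and $r=\chi(H)\ge3$.** Let $h=|H|$ be its order, and let $\sigma=\sigma(H)$ be the least size of a class in a proper $r$-colouring of $H$. Put
$$b=b(H)=(r-1)(h-1)+\sigma,\qquad L=\max\{R_3(H),\,b\}.$$

**Theorem 1.** For every $H$:

- (a) $L\le f(H)\le L+2h$.
- (b) $f(H)\le\max\{R_3(H),\,(r+7)h\}$.

Thus the conjecture is false when $R_3(H)\le(r-1)(h-1)$ and true when $R_3(H)\ge(r+7)h$. We do not decide every case between these thresholds.

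Theorem 1 replaces the $r+1$ colours of Li and Liu by three colours and an explicit linear term. The next theorem shows that the number of colours cannot be lowered at all without some additional term.

**Theorem 2.**

- (a) For all $r\ge3$ and $d\ge1$ there is an $r$-chromatic graph $H$ with $f(H)\ge R_r(H)+d$.
- (b) The maximum of $f(H)/R_3(H)$ over graphs of order $h$ is $\Theta(\log h)$.

For graphs with bounded components, the error in Theorem 1(a) is bounded.

**Theorem 3.** For every $g$ there is a constant $C_g$ with the following property. If all components of $H$ have at most $g$ vertices, then $f(H)\le\max\{R_3(H),b+C_g\}$. If also $r\ge4$, then $b\le f(H)\le b+C_g$.

Finally, we answer the question of Li and Liu, for every chromatic number.

**Theorem 4.** If $H$ has two components, then $f(H)=R_3(H)$.

The simplest counterexamples come from a standard greedy bound. If all components of $H$ have at most $g$ vertices, then
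$$R_3(H)\le 3h+R_3(K_g).\tag{1}$$
Indeed, repeatedly find a monochromatic $K_g$ among the unused vertices, and embed in it a component of $H$ still missing in that colour. Fewer than $3h$ vertices are used before some colour is complete. In particular $R_3(nK_5)\le15n+O(1)$, whereas $f(nK_5)\ge b(nK_5)=21n-4$.

## 2. Split colourings

A *partitioned colouring* is a red/blue complete graph with a partition of its vertices into *parts*, such that all edges between different parts are red. It is *split* if it has no red $H$ and no part contains a blue $H$.

Let $R^c(H)$ be the least $N$ such that every red/blue $K_N$ has a monochromatic connected subgraph containing $H$. The largest order of a split colouring is $R^c(H)-1$. Indeed, a split colouring has no such subgraph. Conversely, in any red/blue complete graph one colour, say red, is connected and spanning, and we can take the blue components as parts.

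We use the following consequence of the theorem of Thomason and Wagner [8], which is restated in [5]. If $N\ge6$ and a colouring of $K_N$ has no rainbow $P_5$, then one of the following holds:

1. At most three colours are used.
2. Deleting at most three vertices leaves a monochromatic complete graph.
3. There is a colour such that every vertex is incident with at most one other colour.

**Lemma 5.** We have $f(H)=\max\{R_3(H),R^c(H)\}$ and $R^c(H)\ge b$.

*Proof.* In a split colouring, recolour the blue edges of each part with a colour private to that part. There is no monochromatic $H$. A rainbow path has at most one red edge, so it meets at most two parts and has at most three colours. Hence $f(H)\ge R^c(H)$.

The upper bound is essentially [5, Lemma 3]. Two cliques of order $h-1$ in different colours, joined in a third colour, show that $R_3(H)\ge2h-1$. Together with $R_3(K_3)\ge6$, this gives $R_3(H)\ge h+3\ge6$. So a colouring on at least $R_3(H)$ vertices with no monochromatic $H$ and no rainbow $P_5$ satisfies alternative 3. Make its special colour red and all other colours blue. With the blue components as parts, this is a split colouring of the same order.

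Finally, Burr's colouring [1] has as parts $r-1$ blue cliques of order $h-1$ and one of order $\sigma-1$. It is split and has order $b-1$. ∎

This proves the lower bound in Theorem 1(a). Li and Liu [6, Section 6] had observed that $R^c(nK_r)>R_3(nK_r)$ for $r\ge4$ and large $n$. By Lemma 5, these graphs are counterexamples.

Let $G_1,\dots,G_t$ be the components of $H$, and put $g_j=|G_j|$. Let $\rho$ be the largest order of a red/blue complete graph that, for some $i,j$, has no red $G_i$ and no blue $G_j$. As in [6, Lemma 2.5],
$$R_3(H)\ge(r-1)\rho+\sigma\qquad\text{if }\rho\ge\sigma.\tag{2}$$
To see this, take $r-1$ copies of such a colouring and one subcolouring of order $\sigma-1$, and join them in green.

We will often use the following observation.

**Grouping.** From parts of order at most $m-1$ and total order at least $s$, one can select parts with total order between $s$ and $\max\{m-1,2s-2\}$.

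Take one part of order at least $s$ if there is one. Otherwise add parts until the total first reaches $s$. Note that if $s\le m/2$, the selected total is at most $m-1$.

The next two lemmas share the following setting. The graph $F$ is $H$ or a component of $H$, and $m\ge|F|$. We have a partitioned colouring with no red $F$. A part is *large* if it has at least $m$ vertices, and *small* otherwise. There are $\ell$ large parts, and $W$ is the union of the small parts.

**Lemma 6.** We have $\ell\le r-1$. If $\ell\ge1$, then
$$|W|\le(r-1-\ell)(m-1)+\sigma-1.$$
If $\ell=0$, then $|W|<r(m-1)$.

*Proof.* Any $r$ large parts would contain a red $F$, so $\ell\le r-1$. Take a proper $r$-colouring of $F$, with empty classes allowed, whose last class has at most $\sigma$ vertices.

Suppose $\ell\ge1$ and the bound fails. Put the $\ell$ largest of the first $r-1$ classes into different large parts. The other $r-1-\ell$ of these classes have size at most $m/2$. Grouping gives each of them its own union of small parts, of order at most $m-1$. The remaining small parts have at least $\sigma$ vertices and can hold the last class. This gives a red $F$.

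Suppose $\ell=0$ and the bound fails. Use grouping for all classes except a largest one. At least $m-1$ vertices remain, which suffices for that class because $F$ has an edge. Again there is a red $F$. ∎

**Lemma 7.**

- (a) If $\rho\ge m$, then $R_3(H)>\ell\rho+|W|$.
- (b) Let $U$ be a set of at least $m$ vertices in one part, and $T$ a set of $g_i$ vertices in another part. If $U$ has no blue $G_j$ and $U\cup T$ has no red $G_i$, then $R_3(H)>(\ell+1)|U|+|W|$.

*Proof.* (a) Fix a colouring $\Phi$ of order $\rho$ with no red $G_i$ and no blue $G_j$, for some $i,j$. Replace each large part by a copy of $\Phi$, and each small part by a subcolouring of $\Phi$ of the same order as that part. Join these blocks in green.

Since $G_i$ and $G_j$ are connected, there is no red $G_i$ and no blue $G_j$. A green $F$ would use at most $m$ vertices of each block, so it would give a red $F$ between the original parts. Hence there is no monochromatic $H$.

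(b) Make the same construction with the colouring of $U$ in place of $\Phi$. Let $V$ be the large part containing $U$. To the block replacing $V$, add a second copy $U'$ of $U$ whose red edges are recoloured green. Join $U'$ in red to the first copy in its block, and in green to all other blocks.

Blue edges lie inside copies of $U$, so there is no blue $G_j$. The red graph in each block is contained in the join of the red graph of $U$ with an independent set. A red $G_i$ would therefore give one in $U\cup T$.

Suppose there is a green $F$. Map its vertices in $U'$ to the corresponding vertices of $U$. Map its other vertices in that block to unused vertices of $V$, which is possible because $|V|\ge|F|$. Map its vertices in every other block injectively into the corresponding part. The only green edges inside a block lie in $U'$, so this gives a red $F$ in the original colouring, a contradiction. ∎

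## 3. Proof of Theorem 1

Fix a split colouring of order $N\ge R_3(H)$. By Lemma 5, it suffices to prove
$$N<L+2h\qquad\text{and}\qquad N<(r+7)h.$$
We use Lemmas 6 and 7 with $F=H$ and $m=h$. If $\ell=0$, both inequalities follow from Lemma 6. So let the large parts be $V_1,\dots,V_\ell$ with $\ell\ge1$, and put $S=\sum_a|V_a|=N-|W|$.

### Step 1: an averaging inequality

Different parts may lack different components of $H$ in blue. We handle this by averaging over the components.

For each $a$, choose an inclusion-minimal set $J_a\subseteq\{1,\dots,t\}$ such that $V_a$ has no blue copy of the disjoint union $\bigcup_{j\in J_a}G_j$. This set is nonempty. Put
$$x_a=\Big(\sum_{j\in J_a}g_j\Big)-1\le h-1,\qquad u_a=|V_a|-x_a.$$

Let $j\in J_a$. By minimality, $V_a$ contains a blue copy of the union of the components indexed by $J_a\setminus\{j\}$. This copy has at most $x_a$ vertices, and deleting it leaves no blue $G_j$ in $V_a$. So there is a set $U_{a,j}\subseteq V_a$ of size $u_a$ with no blue $G_j$. Put
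$$I_j=\{a:j\in J_a\},\qquad U_j=\bigcup_{a\in I_j}U_{a,j}.$$
Since $G_j$ is connected, $U_j$ has no blue $G_j$.

Call a vertex set $D$ *admissible* if there is an index $i$ such that none of the sets $U_j\setminus D$ contains a red $G_i$. For such a set $D$, put
$$v_a=\max\{0,\;u_a-|D\cap V_a|\}.$$
Then $\sum_{a\in I_j}v_a\le|U_j\setminus D|\le\rho$ for each $j$. Consequently $v_a\le\rho$ for each $a$, and
$$\sum_a x_av_a\le\sum_j g_j\sum_{a\in I_j}v_a\le h\rho.$$
We have $|V_a|\le|D\cap V_a|+x_a+v_a$. For every $\mu>0$ we also have the identity
$$x_a+v_a=\mu+\frac{x_av_a}{\mu}-\frac{(\mu-x_a)(\mu-v_a)}{\mu}.$$
Summing over $a$ gives
$$S\le|D|+\ell\mu+\frac{h\rho}{\mu}-\frac1\mu\sum_a(\mu-x_a)(\mu-v_a).\tag{3}$$

### Step 2: proof of (a)

Apply the same minimality argument in red to the whole colouring. It gives an index $i_0$ and a set $D_0$ with $|D_0|\le h-g_{i_0}$ that meets every red $G_{i_0}$. In particular, $D_0$ is admissible.

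Use (3) with $D=D_0$ and $\mu=M:=\max\{h-1,\rho\}$. Every term of the last sum is nonnegative, so
$$S<\ell M+2h.\tag{4}$$
With Lemma 6, this yields
$$N<(r-1)M+\sigma+2h.\tag{5}$$
If $M=h-1$, then $(r-1)M+\sigma=b$. Otherwise $(r-1)M+\sigma\le R_3(H)$ by (2). This proves (a).

### Step 3: reductions for (b)

If $\rho<h$, then (5) gives $N<(r+2)h$. So assume $\rho\ge h$. By (2) and (4),
$$|W|>(r-1-\ell)\rho-2h\ge(r-\ell-3)h.\tag{6}$$
Since $\sigma\le h/3$, Lemma 6 gives
$$|W|<(r-\ell-\tfrac23)h.\tag{7}$$
If $\ell=1$, these inequalities imply $(r-2)\rho<(r+1)h$, so $\rho<4h$. Then (4) and (7) give $N<(r+5)h$. So assume $\ell\ge2$.

From now on, let
$$\mu=\frac{S}{\ell+1}.$$
If $\mu\le h$, then $N<(r+1)h$ by (7). So assume $\mu>h$. Lemma 7(a) and $N\ge R_3(H)$ give $\ell\rho<S$, that is,
$$\rho<(1+1/\ell)\mu\le\tfrac32\mu.\tag{8}$$

Call an index $a$ *light* if $u_a\le\frac56\mu$, and let $k$ be the number of light indices. For every $j$,
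$$\sum_{a\in I_j}u_a=|U_j|\le\rho+|D_0|<\tfrac52\mu.$$
Thus $I_j$ contains at most two indices that are not light, and so
$$|I_j|\le k+2.\tag{9}$$

### Step 4: a smaller admissible set

**Claim.** There are an index $i$ and a set $D$ with
$$|D|\le\min\Big\{h-g_i,\ \frac{(k+5)h}{\ell+1}\Big\}$$
such that no union of at most $k+2$ large parts contains a red $G_i$ disjoint from $D$.

*Proof.* If $k+2\ge\ell$, take $i_0$ and $D_0$. Otherwise put
$$q=\max\{0,r-\ell-3\},\qquad p=q+\ell-(k+2).$$
Then $q+1\le p<r$ and $r-p\le k+5$.

Properly colour each $G_i$ with classes $A_{i,1},\dots,A_{i,r}$ of nonincreasing size, allowing empty classes. Put $A_c=\bigcup_iA_{i,c}$, so that $|A_c|\le h/2$ for $c\ge2$. By (6), $|W|\ge qh$. By grouping, we can therefore place $A_2,\dots,A_{q+1}$ in $q$ disjoint unions of small parts.

Start with $D=\emptyset$ and process $i=1,2,\dots,t$ in turn. If some $k+2$ large parts together contain a red copy of $G_i$ disjoint from $D$, do the following.

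- Keep the images of $A_{i,p+1},\dots,A_{i,r}$ in this copy, and add them to $D$. This adds at most $(r-p)g_i/r$ vertices.
- Assign the $p-q=\ell-(k+2)$ classes $A_{i,1},A_{i,q+2},\dots,A_{i,p}$ to the other large parts, one class to each part.

If there is no such copy, stop.

Suppose all components are processed. Each large part has at least $h$ vertices, so all assigned classes can be placed on unused vertices of their parts. Every edge of $H$ then either lies in a kept piece or joins different parts. This gives a red $H$, a contradiction.

So the process stops at some $i$. At that point $|D|\le h-g_i$ and $|D|\le(k+5)h/r\le(k+5)h/(\ell+1)$. ∎

### Step 5: proof of (b)

Take $D$ and $i$ from the Claim. By (9), $D$ is admissible. Define the numbers $v_a$ using this $D$.

We first show that $v_a\le\mu$ for every $a$. Suppose not. Choose $j\in J_a$ and put $U=U_{a,j}\setminus D$, so that $|U|>\mu>h$. Since $\ell\ge2$ and $|D|\le h-g_i$, another large part contains a set $T$ of $g_i$ vertices outside $D$. By the Claim, $U\cup T$ has no red $G_i$. Lemma 7(b) gives $R_3(H)>(\ell+1)\mu+|W|=N$, a contradiction.

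Hence every product $(\mu-x_a)(\mu-v_a)$ is nonnegative. For light $a$ it is at least $(\mu-h)\mu/6$. Substituting $S=(\ell+1)\mu$ and (8) into (3), we obtain
$$\Big(1+\frac k6\Big)(\mu-h)\le\frac{(k+5)h}{\ell+1}+\frac h\ell\le\frac{(k+\frac{13}2)h}{\ell+1}.$$
Since $k+\frac{13}2\le\frac{13}2(1+\frac k6)$, this gives $(\ell+1)(\mu-h)\le\frac{13}2h$. Thus $S\le(\ell+\frac{15}2)h$. Adding (7) gives $N<(r+7)h$, which completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

### Part (a)

Put $s=4r^2+r+d$. Form a graph $G$ from an edge $uv$ by attaching $s$ copies of $K_r$ at $u$ and $s$ copies at $v$, the copies being otherwise disjoint. Then $\chi(G)=r$, and $G-\{u,v\}$ is $(r-1)$-colourable. In a proper $r$-colouring of $G$, each colour differs from the colour of $u$ or from that of $v$, so it is used at least $s$ times.

Let $\gamma=|G|$ and $H=G\cup nK_{1,4}$, where $n$ is large. Then $h=\gamma+5n$, and Lemma 5 gives $f(H)\ge(r-1)(h-1)+s$. It therefore suffices to show that
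$$R_r(H)\le N:=(r-1)h+4r^2.$$
Implicit constants below depend only on $r$ and $d$.

Suppose an $r$-colouring of $K_N$ has no monochromatic $H$. Call a colour *rich* if it contains $G$. For each rich colour $c$, fix a copy of $G$ in colour $c$. Also fix a largest family of disjoint $c$-coloured stars $K_{1,4}$ avoiding this copy. There are fewer than $n$ stars in the family. Let $S_c$ be the vertex set of the copy and the stars, so $|S_c|<h$.

On the complement of $S_c$, colour $c$ has maximum degree at most 3. In each chosen star, at most one vertex has eight or more $c$-neighbours outside $S_c$, since otherwise that star could be replaced by two. Form $Q_c$ by taking, from each star, four vertices with at most seven $c$-neighbours outside $S_c$. Then
$$|Q_c|\le4n,\qquad |S_c\setminus Q_c|\le n+\gamma.$$
Put $Z=\bigcup_c(S_c\setminus Q_c)$, the union being over the rich colours. The degree bounds imply:

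$(*)$ For each rich colour $c$, all but $O(n)$ of the $c$-coloured edges of $K_N-Z$ lie inside $Q_c$.

Suppose all colours are rich. Then $(*)$ gives
$$\binom{N-|Z|}{2}\le r\binom{4n}{2}+O(n),$$
while $N-|Z|\ge(4r-5)n-O(1)$. This is impossible for large $n$, because $(4r-5)^2>16r$ for $r\ge3$. So some colour, say red, is not rich.

Let $Y$ be the set of vertices outside all the sets $S_c$. It contains no monochromatic $K_\gamma$: rich colours have maximum degree at most 3 on $Y$, and the other colours contain no $G$. Hence $|Y|=O(1)$. Since $N=(r-1)h+4r^2$ and each $|S_c|<h$, it follows that:

- all $r-1$ colours other than red are rich, and $|Y|\ge4r^2$;
- each $|S_c|\ge h-O(1)$, so each $|Q_c|\ge4n-O(1)$;
- only $O(1)$ vertices lie in more than one $S_c$.

A vertex of $Q_c$ that lies in no other $S_{c'}$ sends at most $7+3(r-2)=3r+1$ non-red edges to $Y$. By pigeonhole, there is a set $T_c$ of $\Omega(n)$ such vertices with the same non-red neighbourhood in $Y$. Deleting these $r-1$ neighbourhoods from $Y$ leaves at least
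$$4r^2-(r-1)(3r+1)=(r+1)^2$$
vertices. Each vertex of $Y$ has at most $3(r-1)$ non-red neighbours in $Y$. So the remaining vertices span a red edge $yy'$, and both its ends are joined in red to every $T_c$.

By $(*)$, only $O(n)$ non-red edges join different sets $T_c$. Choose a uniformly random $\gamma$-subset of each $T_c$, independently. The expected number of non-red edges between the chosen sets is $O(1/n)$, so some choice has none. Map $u,v$ to $y,y'$, and map the $r-1$ colour classes of $G-\{u,v\}$ into the chosen sets. This gives a red $G$, a contradiction. ∎

### Part (b)

Suppose $f(H)>R_3(H)$. By Theorem 1(b),
$$h\le R_3(H)<f(H)\le(r+7)h,$$
so the ratio is at most $r+7$.

The graph $H$ has a subgraph of minimum degree at least $r-1$, say on $w$ vertices. In a random 3-colouring of $K_N$ with $N\le3^{(r-3)/2}$, the expected number of its monochromatic copies is at most
$$3N^w3^{-(r-1)w/2}\le3^{1-w}<1.$$
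Therefore $3^{(r-3)/2}<R_3(H)<(r+7)h$, and so $r=O(\log h)$.

Conversely, for large $h$ let $r=\lfloor\log_{27}h\rfloor$. Let $H$ be a graph of order $h$ consisting of $K_r$ and disjoint copies of $K_2$ and $K_3$. By (1) and the classical bound $R_3(K_r)\le3^{3r}$, we have $R_3(H)\le4h$. By Lemma 5, $f(H)>(r-1)(h-1)$. ∎

## 5. Proof of Theorem 3

The following lemma uses the method of Burr, Erdős and Spencer [2], which repeatedly removes overlapping red and blue subgraphs.

**Lemma 8.** For every $g$ there is $C=C(g)$ with the following property. Let $F$ be a graph whose components have at most $g$ vertices. Let $A,X\subseteq V(F)$ be disjoint, with $A$ independent. Then every red/blue complete graph on at least $|F|+|X|+C$ vertices contains a blue $F$ or a red $F[A\cup X]$.

*Proof.* Choose $q\ge g$ such that every red/blue $K_{q,q}$ contains a monochromatic $K_{g,g}$. Put $C=R_2(K_{q+1})$. We use induction on the number of components of $F$, the case of no components being trivial.

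If one colour contains no $K_{q+1}$, then $F$ can be embedded greedily in the other colour. Otherwise take a red and a blue $K_{q+1}$; they share at most one vertex. Inside them we find a red clique $P$ and a disjoint blue clique $Q$, each of order $g$, with all edges between $P$ and $Q$ of one colour.

Let $G$ be a component of $F$, and put $A'=A\cap V(G)$ and $X'=X\cap V(G)$.

- If the edges between $P$ and $Q$ are red, take $|X'|$ vertices of $P$ and $|G|$ vertices of $Q$.
- If they are blue, take $|A'|+|X'|$ vertices of $P$ and $|G|-|A'|$ vertices of $Q$.

Since $A'$ is independent, in both cases these $|G|+|X'|$ vertices contain both a blue $G$ and a red $G[A'\cup X']$. Remove them and apply the induction hypothesis to $F-V(G)$. ∎

*Proof of Theorem 3.* Note that $r\le g$. We show that
$$b\le R^c(H)\le b+O_g(1).\tag{10}$$
The theorem then follows from Lemma 5 and (1), because $3h\le b+2$ when $r\ge4$.

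Take a split colouring of order $N$, and define large and small parts with $m=h$.

Suppose first that $\ell\ge1$. For each large part $V_a$, put $e_a=\max\{0,|V_a|-h-C\}$. Form an auxiliary partitioned colouring in which every part is a blue clique. It has the same small parts as before, and each $V_a$ is replaced by one part of order $h$ and $e_a$ singleton parts.

Suppose the auxiliary colouring contains a red $H$. Let $A_a$ and $X_a$ be the sets of vertices of $H$ placed, respectively, in the part of order $h$ and in the singletons replacing $V_a$. Then $A_a$ is independent and $|X_a|\le e_a$. So $V_a$ contains a red $H[A_a\cup X_a]$: this follows from Lemma 8 if $e_a>0$, and is trivial otherwise. These copies, together with the vertices placed in $W$, form a red $H$ in the original colouring, which is impossible.

Lemma 6 therefore applies to the auxiliary colouring, and gives
$$|W|+\sum_ae_a\le(r-1-\ell)(h-1)+\sigma-1.$$
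Hence $N<b+r(C+1)$.

Now suppose $\ell=0$. Take a proper $r$-colouring of $H$ with class sizes $s_1\ge\dots\ge s_r=\sigma$. By swapping the first two colours in suitable components, make their class sizes differ by at most $g$. Every class now has at most $(h+g)/2$ vertices.

If $N\ge(r-1)(h+g)+\sigma$, grouping gives each of the first $r-1$ classes its own union of parts, of order at most $h+g$. The remaining parts hold the last class, which gives a red $H$. So $N<(r-1)(h+g)+\sigma$, and (10) follows. ∎

**Remark.** Roberts [7] conjectured that $R^c(nG)=b(nG)$ for every graph $G$ and all large $n$. This is known for cliques [4, 7]. Inequality (10) proves it up to an additive constant for every non-bipartite $G$ without isolated vertices.

The constant cannot be removed, either there or in the last assertion of Theorem 3. Let $G$ be the complete $r$-partite graph with classes of size 2, and let $H=nG$. Take as parts $r-2$ blue cliques of order $h-1$ and one further part $V=P\cup Q\cup\{z\}$. Here $P$ is a red clique of order $4n-1$, and $Q$ is a blue clique of order $2(r-1)n-1$. Edges from $P$ to $Q\cup\{z\}$ are blue, and edges from $z$ to $Q$ are red.

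A blue $G$ in $V$ avoids $z$, which lies in no blue triangle. It has at most two vertices in $P$, so it uses at least $2(r-1)$ vertices of $Q$. A red $G$ has at least four vertices in $V$. These induce a red graph of minimum degree at least 2, so they all lie in $P$. The colouring is therefore split. Its order is $b$, so $f(H)\ge R^c(H)>b$.

## 6. Proof of Theorem 4

Let $H=G_1\cup G_2$ with $g=g_1\ge g_2$, and note that $g\ge r$. Li and Liu [6, Proposition 6.2] proved $f(H)=R_3(H)$ when $r=3$ and $g_2\ge\sigma$. Since $\sigma\le(g+g_2)/3$, we may assume that
$$g_2\le(g-1)/2\qquad\text{if }r=3.\tag{11}$$

Suppose there is a split colouring of order $N\ge R_3(H)$. By Lemma 5, it suffices to reach a contradiction. Joining $r-1$ blue cliques of order $g-1$ in red shows that $\rho\ge(r-1)(g-1)\ge\sigma$. So (2) gives $N\ge(r-1)\rho+\sigma$.

Delete the vertices of a red $G_2$, if there is one. What remains has no red $F$, for some $F\in\{G_1,G_2\}$. Apply Lemmas 6 and 7 to the remaining colouring, with this $F$ and with $m=g$.

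If $\ell=0$, then $(r-1)^2(g-1)<N<g_2+r(g-1)$. This is false for $r\ge4$, and by (11) it is also false for $r=3$. So $\ell\ge1$.

Let $V$ be a largest remaining part. We claim that
$$|V|\le\rho+g_2-(\ell-1)(g-1).\tag{12}$$

If $V$ contains a blue $G_2$, remove this copy from $V$ and add $g-1$ vertices from each other large part. The resulting set has no blue $G_1$ and no red $F$, which proves (12).

If $V$ contains no blue $G_2$, then $|V|\le\rho$, which proves (12) for $\ell=1$. In this case $\ell\ge2$ is impossible, because Lemma 7(b) with $U=V$ would give
$$R_3(H)>(\ell+1)|V|+|W|\ge g_2+\ell|V|+|W|\ge N.$$

By Lemma 6,
$$(r-1)\rho+\sigma\le N\le g_2+\ell|V|+(r-1-\ell)(g-1)+\sigma-1.$$
Using (12) and $\rho\ge(r-1)(g-1)$, we obtain
$$\big[(r-1-\ell)(r-2)+\ell(\ell-1)\big](g-1)<(\ell+1)g_2.\tag{13}$$

If $r=3$, then $\ell\in\{1,2\}$ and the bracket equals $\ell$, so (13) contradicts (11).

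If $r\ge4$, the bracket is at least 4 for $\ell\le2$ and at least $2\ell$ for $\ell\ge3$. It is thus always at least $\frac43(\ell+1)$. Since $g_2\le g\le\frac43(g-1)$, this again contradicts (13). ∎
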